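\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Optimal Badge Mechanism Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Online communities reward contributors with badges, which are worth more when fewer people hold them. Immorlica, Stoddard and Syrgkanis showed that a leaderboard with a cutoff elicits the largest expected total contribution of any badge mechanism, and that its equilibrium is unique. Their proof takes uniqueness from a general theorem of Chawla and Hartline on auctions. We give a short, self-contained proof of the whole result. The main step looks at a single ability, the one at which one user's utility most exceeds another's, and shows that the second user would gain there by contributing slightly more than the first. This step needs no continuity of strategies and no case analysis of ties, and it covers mixed equilibria.
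\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A website that depends on volunteers can pay them in status. It awards badges for reviews or answers, and a user values his badge according to how few others have done as well. The designer must then decide how finely to rank the users, and how much work to demand before ranking them at all.

Immorlica, Stoddard and Syrgkanis \cite{ISS} solved this problem for users whose abilities are drawn independently from a common regular distribution. The designer should use a \emph{leaderboard with a cutoff}, which pools everyone below a contribution threshold and ranks everyone else. A proof of their theorem has to answer three questions:
\begin{enumerate}
\item How much can an arbitrary badge mechanism elicit?
\item Does the leaderboard with a cutoff have an equilibrium that elicits this much?
\item Could the users settle on some other equilibrium?
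\end{enumerate}
The third question is the hard one. Users could follow different strategies, and these could jump, place mass on single contributions, or cross each other many times. Even the intended equilibrium has a jump and a mass point. In \cite{ISS} this question is settled by citing the uniqueness theorem of Chawla and Hartline \cite{CH}.

\subsection{Our Contributions}

We answer all three questions without assuming any result from auction theory.

The main simplification is to compare the users' \emph{utilities} instead of their strategies. Utility is always continuous in ability, so if user $i$ ever does better than user $j$, there is an ability $v$ at which his advantage is largest. Since the advantage grows no further, every ability of $j$ above $v$ must contribute more than $i$ does at $v$. At that contribution level, therefore, $j$ faces competition no tougher than $i$ does, and he can do almost as well as $i$ by contributing slightly more. This contradiction (Lemmas \ref{lem:compare} and \ref{lem:equal}) shows that every equilibrium is symmetric, and a routine calculation then identifies it. No appeal to \cite{CH} remains.

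We also replace the exchange arguments that \cite{ISS} uses for the first question by one application of the rearrangement inequality. The other steps are standard, and we prove them so that the whole argument can be checked in one place.

\section{Related Work}\label{sec:related}

The model, the theorem and the plan of maximizing virtual surplus all come from \cite{ISS}, which builds on the status contests of Moldovanu, Sela and Shi \cite{MSS}. Virtual surplus is due to Myerson \cite{Myerson}, and its form in quantiles to Bulow and Roberts \cite{BR}. The formula for the symmetric equilibrium is the usual one for contests \cite{MS,CHS}. Xiao \cite{Xiao} uses majorization to prove a related optimality result for a continuum of agents.

The work closest to our uniqueness argument is that of Chawla and Hartline \cite{CH}; see also \cite[Chapter 2]{Hartline}. They single out two bidders and compare two expressions for their utilities, one from the auction rules and one from the payment identity, across an interval on which one outbids the other. We borrow the idea of comparing two users' utilities against a common background of opponents. Working at a maximum of the utility difference removes the need to find such an interval and to control jumps and ties at its ends. Their theorem also covers other formats, such as first-price auctions, which we do not treat.

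Slightly outbidding a rival is a familiar deviation in all-pay auctions with complete information \cite{BKV}. With private values, uniqueness is often proved by first restricting gaps and atoms in the bids and then studying first-order conditions. This is done for first-price auctions in \cite{Lebrun,MR} and for two-bidder all-pay auctions in \cite{AL,Ding}. Our proof of symmetry needs neither step.

\section{Badge Mechanisms and Social Status}\label{sec:model}

There are $n\ge2$ users. User $i$ privately observes his \emph{ability} $v_i$ and chooses a \emph{contribution} $b_i\ge0$. A \emph{badge mechanism} maps the contributions, possibly at random, to one badge per user from a totally ordered set. If exactly $k$ other users hold a badge at least as good as that of user $i$, his \emph{status value} is $Y_i=s_k$, where $s_k=S(k/(n-1))$ for a given status function $S$. We assume\footnote{The proof in \cite{ISS} takes $S$ to be strictly decreasing with $S(1)=0$, which is a special case.}
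\[
s_0\ge s_1\ge\dots\ge s_{n-1}=0,\qquad s_0>0.
\]
His payoff is $Y_i-b_i/v_i$. As in \cite{ISS}, we multiply by $v_i$ and work with the utility $v_iY_i-b_i$. The designer maximizes the expected total contribution.

\begin{definition}[Leaderboard with a Cutoff]
Given a cutoff $\theta$, all users who contribute less than $\theta$ share the lowest badge. The others receive distinct higher badges in order of contribution, with ties broken uniformly at random.
\end{definition}

Thus a user who misses the cutoff has status value $0$, and one who meets it has status value $s_k$ when $k$ users are ranked ahead of him.

\medskip\noindent\textbf{Abilities.}
Abilities are drawn independently from an atomless distribution $F$ with support $[0,\bar v]$. The \emph{quantile} $q_i=1-F(v_i)$ is uniform on $[0,1]$, and $v(q)=F^{-1}(1-q)$ is the ability at quantile $q$. We assume that $F$ is \emph{regular}, meaning that $R(q)=q\,v(q)$ is concave. Fix a maximizer $\kappa^*$ of $R$, the \emph{monopoly quantile}, and put $v^*=v(\kappa^*)$. Since $R$ vanishes exactly at $0$ and $1$, we have $0<v^*<\bar v$.

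\medskip\noindent\textbf{Equilibrium.}
Fix a profile of strategies, which may be mixed and may differ between users. Let $B_1,\dots,B_n$ be the resulting independent random contributions. Let $W_i(b)$ be the expected status value of user $i$ when he contributes $b$, and let
\[
U_i(v)=\sup_{b\ge0}\,\bigl(vW_i(b)-b\bigr).
\]
A contribution attaining the supremum is a \emph{best response of $i$ at $v$}. The profile is a \emph{Bayes-Nash equilibrium} (BNE) if every user, at every ability, contributes a best response with probability one.

\section{Preliminaries from Optimal Auction Design}\label{sec:prelim}

Fix a BNE of any badge mechanism. If $b$ is a best response of $i$ at $v$, then he could also contribute $b$ at any other ability $w$, so
\begin{equation}\label{eq:mimic}
U_i(w)-U_i(v)\ \ge\ (w-v)\,W_i(b).
\end{equation}
The next two lemmas are classical. Their short proofs are in the Appendix.

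\begin{lemma}[\cite{Myerson}]\label{lem:envelope}
The function $U_i$ is continuous, is differentiable outside a countable set, and satisfies $U_i(v)=\int_0^vU_i'(z)\,dz\ge0$. At each $v\in(0,\bar v)$ where it is differentiable, the best response $b$ is unique, and
\[
W_i(b)=U_i'(v),\qquad b=vU_i'(v)-U_i(v).
\]
\end{lemma}

\begin{lemma}[\cite{Myerson,BR}]\label{lem:virtual}
The expected total contribution $\E[\sum_iB_i]$ equals the expected \emph{virtual surplus} $\E[\sum_iR'(q_i)Y_i]$.
\end{lemma}

\section{Optimal Badge Mechanism}\label{sec:optimal}

We first bound the virtual surplus of any assignment of badges. We then show that a leaderboard with a cutoff gives all users the same utility function in every equilibrium. The theorem follows from these two facts.

\subsection{Bounding the Virtual Surplus}

With probability one the quantiles are distinct and $R$ is differentiable at each of them. We consider only such profiles.

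\begin{lemma}[Virtual Surplus Bound]\label{lem:bound}
Label the users so that $q_1<\dots<q_n$. Every assignment of badges satisfies
\[
\sum_iR'(q_i)\,Y_i\ \le\sum_{i:\,q_i\le\kappa^*}R'(q_i)\,s_{i-1}.
\]
\end{lemma}

\begin{proof}
List the users from best badge to worst, ordering equal badges arbitrarily. If $k_i$ users precede $i$ in the list, then $0\le Y_i\le s_{k_i}$. Put $\rho_i=\max\{R'(q_i),0\}$. By concavity, $\rho_i$ is non-increasing in $i$, equals $R'(q_i)$ if $q_i\le\kappa^*$, and is $0$ otherwise. Since $(k_i)$ is a permutation of $0,\dots,n-1$, the rearrangement inequality gives
\[
\sum_iR'(q_i)Y_i\le\sum_i\rho_is_{k_i}\le\sum_i\rho_is_{i-1}.\qedhere
\]
\end{proof}

\subsection{No User Has an Advantage}

Fix a BNE of a leaderboard with any cutoff $\theta$. The first lemma is a version, for two users, of the fact that contributions rise with ability.

\begin{lemma}[Comparison]\label{lem:compare}
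Let $\Delta=U_i-U_j$, and let $v<w$ satisfy $\Delta(w)\le\Delta(v)$. If $b$ is a best response of $i$ at $v$ and $c$ is a best response of $j$ at $w$, then $c\ge b+\Delta(v)$. In particular, taking $i=j$, each user's best responses are non-decreasing in his ability.
\end{lemma}

\begin{proof}
By the hypothesis and two uses of \eqref{eq:mimic},
\[
(w-v)W_i(b)\le U_i(w)-U_i(v)\le U_j(w)-U_j(v)\le(w-v)W_j(c).
\]
Hence $W_i(b)\le W_j(c)$, and $\Delta(v)\le(vW_i(b)-b)-(vW_j(c)-c)\le c-b$.
\end{proof}

\begin{lemma}[Equal Utilities]\label{lem:equal}
$U_1=U_2=\dots=U_n$.
\end{lemma}

\begin{proof}
Otherwise some difference $U_i-U_j$ attains a maximum $\delta>0$ on $[0,\bar v]$, say at $v$. Let $b$ be a best response of $i$ at $v$. Since $U_i(v)\ge\delta>0$, we have $b\ge\theta$. By Lemma \ref{lem:compare}, user $i$ contributes at most $b$ at every ability below $v$, and user $j$ contributes more than $b$ at every ability above $v$. Therefore
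\begin{equation}\label{eq:tails}
\Pr[B_i>b]\ \le\ 1-F(v)\ \le\ \Pr[B_j>b].
\end{equation}

Let $N$ count the users other than $i$ and $j$ who contribute more than $b$. When $j$ contributes $b+\delta/2$, \emph{only} users who contribute more than $b$ can be ranked ahead of him. When $i$ contributes $b$, \emph{all} such users are ranked ahead of him. These observations give the outer inequalities in
\[
W_j(b+\delta/2)\ \ge\ \E\bigl[s_{N+\one[B_i>b]}\bigr]\ \ge\ \E\bigl[s_{N+\one[B_j>b]}\bigr]\ \ge\ W_i(b).
\]
The middle one follows from \eqref{eq:tails}, because $N$ is independent of $(B_i,B_j)$ and $s_k$ is non-increasing. Thus $U_j(v)\ge vW_i(b)-b-\delta/2=U_i(v)-\delta/2$, contradicting $U_i(v)-U_j(v)=\delta$.
\end{proof}

\subsection{Implementation}

If all users were ranked by ability, a user with quantile $q$ would have expected status value
\[
S_n(q)=\sum_{k=0}^{n-1}\binom{n-1}{k}q^k(1-q)^{n-1-k}s_k .
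\]
Write $X(v)=S_n(1-F(v))$. This function is continuous, with $X(0)=0$ and $X(\bar v)=s_0$. It is strictly increasing, because raising a user's ability never lowers his rank and, with positive probability, moves him from last to first. Define
\[
x^*(v)=X(v)\,\one[v\ge v^*],\qquad
b^*(v)=vx^*(v)-\int_0^vx^*(z)\,dz .
\]

\begin{theorem}[Optimal Badge Mechanism \cite{ISS}]\label{thm:main}
Consider the leaderboard with cutoff $\theta=v(\kappa^*)S_n(\kappa^*)=v^*X(v^*)$.
\begin{enumerate}
\item[(a)] It is a BNE for every user to follow $b^*$.
\item[(b)] No BNE of any badge mechanism has a larger expected total contribution.
\item[(c)] The equilibrium is unique: in every BNE, each user contributes $b^*(v)$ at every ability $v\ne v^*$.
\end{enumerate}
\end{theorem}

The exception in (c) has probability zero. It cannot be removed, since a user of ability $v^*$ is indifferent between $0$ and $\theta$.

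\begin{proof}
\emph{(a) Equilibrium.} From $b^*(v)=\int_0^v(x^*(v)-x^*(z))\,dz$ we see that $b^*$ is $0$ below $v^*$, equals $\theta$ at $v^*$, and is continuous and strictly increasing on $[v^*,\bar v]$. So against opponents who follow $b^*$, the contribution $b^*(w)$ earns expected status value $x^*(w)$. A user of ability $v$ who switches from $b^*(v)$ to $b^*(w)$ loses
\[
\int_w^v\bigl(x^*(z)-x^*(w)\bigr)\,dz,
\]
which is non-negative because $x^*$ is non-decreasing. Any other contribution lies in $(0,\theta)$ or exceeds $b^*(\bar v)$. It earns the same as $0$ or $b^*(\bar v)$, respectively, and costs more.

\smallskip
\emph{(b) Optimality.} In this equilibrium the users with $q_i\le\kappa^*$ are ranked by ability and the rest have status value $0$. The bound of Lemma \ref{lem:bound} is therefore attained with probability one, and Lemma \ref{lem:virtual} gives the claim.

\smallskip
\emph{(c) Uniqueness.} Take any BNE. By Lemma \ref{lem:equal} the users share one utility function $U$. Let $D$ be the set of points of $(0,\bar v)$ at which $U$ is differentiable; it omits only countably many abilities. By Lemmas \ref{lem:envelope} and \ref{lem:compare}, on $D$ all users follow the same non-decreasing strategy $\beta(v)=vU'(v)-U(v)$. Choose $a\in[0,\bar v]$ so that $\beta<\theta$ below $a$ and $\beta\ge\theta$ above $a$. Below $a$ the status value is zero, so $U'=0$ there and $U(a)=0$.

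Now let $v\in D$ with $v>a$, and let $p$ be the probability that a given opponent contributes exactly $\beta(v)$. With probability $p^{n-1}/n$, a user who contributes $\beta(v)$ ties with everyone and is ranked last. Adding $\varepsilon>0$ to his contribution puts him first in this event and never lowers his rank, so he gains at least $vs_0p^{n-1}/n-\varepsilon$. Hence $p=0$. The users ahead of him are thus, almost surely, those of higher ability, and $U'(v)=X(v)$.

It remains to locate $a$, using that $vX(v)$ is strictly increasing and equals $\theta$ at $v^*$. The contribution $\theta$ earns at least $X(a)$, since opponents with ability below $a$ miss the cutoff. So $0=U(a)\ge aX(a)-\theta$, which gives $a\le v^*$. Conversely, every $v\in D$ above $a$ satisfies $\theta\le\beta(v)\le vX(v)$, and so $v\ge v^*$. Hence $a=v^*$ and $U(v)=\int_0^vx^*(z)\,dz$.

Lemma \ref{lem:envelope} now shows that $b^*(v)$ is the only best response at each $v\in(0,\bar v)\setminus\{v^*\}$. At ability $0$ the only best response is $0$. If $b$ is a best response of $i$ at $\bar v$, letting $w\uparrow\bar v$ in \eqref{eq:mimic} forces $W_i(b)=s_0$, and so $b=\bar vs_0-U(\bar v)=b^*(\bar v)$.
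\end{proof}

\section{Conclusion}

The optimality of the leaderboard with a cutoff comes down to sorting, and the symmetry of its equilibria to one deviation at one ability. Regularity and the choice of $\kappa^*$ are needed only for part (b) of Theorem \ref{thm:main}. The proofs of (a) and (c) apply with any $v^*\in[0,\bar v)$ and $\theta=v^*X(v^*)$. In particular, $v^*=0$ gives uniqueness for the leaderboard without a cutoff, which \cite{ISS} uses in its approximation results and also obtains from \cite{CH}.

\begin{thebibliography}{99}

\bibitem{AL} E.~Amann and W.~Leininger. Asymmetric all-pay auctions with incomplete information: the two-player case. \emph{Games and Economic Behavior}, 14:1--18, 1996.

\bibitem{BKV} M.~R. Baye, D.~Kovenock, and C.~G. de~Vries. The all-pay auction with complete information. \emph{Economic Theory}, 8:291--305, 1996.

\bibitem{BR} J.~Bulow and J.~Roberts. The simple economics of optimal auctions. \emph{Journal of Political Economy}, 97:1060--1090, 1989.

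\bibitem{CH} S.~Chawla and J.~D. Hartline. Auctions with unique equilibria. In \emph{Proceedings of the 14th ACM Conference on Electronic Commerce}, pages 181--196, 2013.

\bibitem{CHS} S.~Chawla, J.~D. Hartline, and B.~Sivan. Optimal crowdsourcing contests. In \emph{Proceedings of the 23rd ACM-SIAM Symposium on Discrete Algorithms}, 2012.

\bibitem{Ding} Y.~Ding. An explicit solution for the two-bidder all-pay auction with arbitrary type distributions. arXiv:2609.14041, 2026.

\bibitem{Hartline} J.~D. Hartline. \emph{Mechanism Design and Approximation}. Book manuscript.

\bibitem{ISS} N.~Immorlica, G.~Stoddard, and V.~Syrgkanis. Social status and badge design. arXiv:1312.2299, 2013.

\bibitem{Lebrun} B.~Lebrun. First price auctions in the asymmetric $N$ bidder case. \emph{International Economic Review}, 40:125--142, 1999.

\bibitem{MR} E.~Maskin and J.~Riley. Uniqueness of equilibrium in sealed high-bid auctions. \emph{Games and Economic Behavior}, 45:395--409, 2003.

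\bibitem{MS} B.~Moldovanu and A.~Sela. The optimal allocation of prizes in contests. \emph{American Economic Review}, 91:542--558, 2001.

\bibitem{MSS} B.~Moldovanu, A.~Sela, and X.~Shi. Contests for status. \emph{Journal of Political Economy}, 115:338--363, 2007.

\bibitem{Myerson} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6:58--73, 1981.

\bibitem{Xiao} P.~Xiao. Allocating positional goods: a mechanism design approach. arXiv:2411.06285, 2024; revised 2026.

\end{thebibliography}

\appendix
\section{Appendix}
\subsection{Proofs from Section \ref{sec:prelim}}\mbox{}

\begin{proof}[Proof of Lemma \ref{lem:envelope}]
The function $U_i$ is a supremum of affine functions with slopes in $[0,s_0]$, and $U_i(0)=0$. It is therefore convex, non-decreasing and Lipschitz. Hence it is differentiable outside a countable set and is the integral of its derivative. By \eqref{eq:mimic}, if $b$ is a best response at $v$, then $W_i(b)$ is a subgradient of $U_i$ at $v$. At an interior point of differentiability this gives $W_i(b)=U_i'(v)$, and then $U_i(v)=vW_i(b)-b$ determines $b$.
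\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:virtual}]
Since $R$ is concave, the decreasing function $v(q)=R(q)/q$ is locally Lipschitz on $(0,1)$. Fubini's theorem and the substitution $z=v(q)$ therefore give
\[
\E[U_i(v_i)]=\int_0^{\bar v}(1-F(z))\,U_i'(z)\,dz=-\int_0^1q\,v'(q)\,U_i'(v(q))\,dq .
\]
By Lemma \ref{lem:envelope}, almost surely $B_i=v_iU_i'(v_i)-U_i(v_i)$ and $\E[Y_i\mid v_i]=U_i'(v_i)$. Hence
\[
\E[B_i]=\int_0^1\bigl(v(q)+q\,v'(q)\bigr)\,U_i'(v(q))\,dq=\E[R'(q_i)Y_i].
\]
Summing over $i$ proves the lemma.
\end{proof}

\end{document}
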